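\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ev}{\varepsilon}

\title{An invariant cone and the ground state of a quantum model of friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract:} We give a short proof of Bruneau's theorem that the quantum friction model with a confined particle has a ground state under the infrared condition. We construct a cone of positive superpositions of coherent states which is invariant under $e^{-tH}$, spans a dense subspace, and stays at a fixed angle from the zero-boson sector. The theorem then follows from the spectral theorem. The proof works directly with the massless Hamiltonian and uses no cutoff, no pullthrough formula and no path measure.

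\section{Introduction}\label{sec:intro}

Bruneau and De Bi\`evre \cite{BDB} model friction by attaching to each point $x\in\R^d$ an $n$-dimensional vibrating membrane, to which a passing particle loses energy. The friction is linear in the velocity when $n=3$, and of higher order when $n>3$. The quantum model was studied by Bruneau \cite{Br}. His main theorem says that, for a confined particle and at any coupling strength, the Hamiltonian $H$ has a ground state provided
$$
\int_{\R^n}dk\,\frac{|\hat\rho_2(k)|^2}{|k|^3}<+\infty,
$$
where $\rho_2$ is the profile of the coupling along the membranes. The purpose of this paper is to give a simpler proof of that theorem (Theorem \ref{thm:gdstate} below).

Two methods are commonly used for results of this kind. The first approximates $H$ by Hamiltonians known to have a ground state, and then shows that these states have a nonzero limit \cite{BFS,G,GLL,HM}. This is the method of \cite{Br}. There it involves three successive cutoffs, a study of the essential spectrum for massive bosons, exponential decay in the particle variable, and the localization of the bosons in three different variables.

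The second method is due to Spohn \cite{Sp}, for the Nelson model, and is the closest to ours. One proves that the normalized vector $e^{-tH}\Psi/\|e^{-tH}\Psi\|$ keeps a nonzero overlap with the uncoupled ground state as $t\to\infty$. This is done by writing the overlap as a path integral, with a Feynman--Kac formula, and estimating the resulting path measure. See \cite{LHB} for a textbook account, and \cite{FH,HP} for recent versions for spin-boson models.

We keep Spohn's idea of bounding an overlap along the semigroup, but obtain the bound from convexity. When the particle is held fixed, the semigroup sends a coherent state to a positive multiple of another one. The new amplitude is, for each $k$, a convex combination of the old amplitude and of the equilibrium field. Under the infrared condition, all the equilibrium fields lie in one bounded convex set $B$ which is stable under this operation. The motion of the particle only forms positive combinations. Hence the cone generated by the coherent states with amplitude in $B$ is invariant under $e^{-tH}$, and on this cone the overlap bound is just the triangle inequality. Since the cone spans a dense subspace, it also detects the bottom of the spectrum, and no Perron--Frobenius theorem is needed.

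Several ingredients are well known. The evolution of coherent states at fixed particle position is the explicit solution of the van Hove model \cite{D}. Positive averages of coherent states appear in the path integral description of the Nelson ground state \cite{BHLMS} and in Fock space valued Feynman--Kac formulas \cite{FH,HM}. Positivity has been used in ground state problems since Gross \cite{Gr}, generally with respect to a self-dual cone (see also \cite{M}), and Trotter's formula is the usual way to prove that a cone is invariant. What we have not found in the literature is the much narrower cone used here, whose invariance replaces all the estimates mentioned above.

We describe the model in Sect.~\ref{sec:model}. In Sect.~\ref{sec:results} we recall its standard properties and state the theorem. The proof occupies Sects.~\ref{sec:cone} and \ref{sec:proof}, and uses no result of \cite{Br}. Sect.~\ref{sec:classical} explains the classical meaning of the construction.

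\section{Description of the model}\label{sec:model}

\subsection{Fock spaces}

Let $\hh=L^2(\R^{d+n},dx\,dk)$ and let $\cF$ be the bosonic Fock space over $\hh$, with vacuum $\Omega$ and creation and annihilation operators $a^*(g)$ and $a(g)$. Scalar products $\langle\,\cdot\,;\cdot\,\rangle$ are linear in the second variable. A set is called total if its linear span is dense. The field energy is $H_f=\mathrm{d}\Gamma(\omega)$, where $\omega(x,k)=|k|$.

The exponential vectors, or unnormalized coherent states, are
$$
\ev(f):=\bigoplus_{m\geq0}\frac{f^{\otimes m}}{\sqrt{m!}},\qquad f\in\hh .
$$
We recall their elementary properties (see \cite{P}). They form a total set, and
\begin{equation}\label{eq:norm}
\langle\Omega;\ev(f)\rangle=1,\qquad \|\ev(f)\|=e^{\|f\|^2/2}.
\end{equation}
The map $\ev:\hh\to\cF$ is entire, and its derivative at $f$ in the direction $g$ is $a^*(g)\ev(f)$. If $f\in\cD(\omega)$, then $\ev(f)\in\cD(H_f)$ and
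\begin{equation}\label{eq:action}
H_f\,\ev(f)=a^*(\omega f)\ev(f),\qquad a(g)\ev(f)=\langle g;f\rangle\ev(f).
\end{equation}

\subsection{The Hamiltonian}

The particle Hamiltonian is $H_p=-\Delta+V$ on $L^2(\R^d)$. The coupling is given by two real, smooth, radial functions with compact support, $\rho_1$ on $\R^d$ and $\rho_2$ on $\R^n$. In particular $\hat\rho_2$ is a real Schwartz function. For $q\in\R^d$ we put
$$
v_q(x,k):=\rho_1(x-q)\frac{\hat\rho_2(k)}{\sqrt{2\omega(k)}}.
$$
On $\cH=L^2(\R^d)\otimes\cF\simeq L^2(\R^d,dq;\cF)$, the Hamiltonian is $H=H_0+H_I$, where
$$
H_0:=H_p\otimes\one+\one\otimes H_f,\qquad (H_I\Psi)(q):=\big(a^*(v_q)+a(v_q)\big)\Psi(q).
$$
We will use the splitting $H=H_p\otimes\one+K$, where $K:=\one\otimes H_f+H_I$ is the direct integral over $q$ of the van Hove Hamiltonians
$$
K_q:=H_f+a^*(v_q)+a(v_q).
$$
Finally, $P:=\one\otimes|\Omega\rangle\langle\Omega|$ is the projection onto the zero-boson sector.

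\section{Main result}\label{sec:results}

\subsection{Selfadjointness}

The hypothesis on the potential is that of \cite{Br}:
\begin{quote}
(C) $V\in L^2_{\rm loc}(\R^d)$ and $V(q)\to+\infty$ as $|q|\to\infty$.
\end{quote}
As in \cite{Br}, it is understood throughout that $H_p$ is bounded from below and has compact resolvent. This is automatic if $V$ is bounded from below (\cite{RS}, Theorem XIII.67). It cannot be dropped in general, as $V=|q|^2-\mu|q|^{-2}$ shows for $d\geq5$ and large $\mu$. We define $H_p$ as the Friedrichs extension from $C_0^\infty(\R^d)$. This is the operator of \cite{Br}, where the selfadjoint extension is unique.

The next two statements are standard, and do not involve the infrared condition.

\begin{prop}\label{prop:sa}
Suppose $n\geq3$ and (C). Then $K_q$, $K$ and $H$ are bounded from below and selfadjoint on $\cD(H_f)$, $\cD(\one\otimes H_f)$ and $\cD(H_0)$ respectively. For $t\geq0$ one has $(e^{-tK}\Psi)(q)=e^{-tK_q}\Psi(q)$ and
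\begin{equation}\label{eq:trotter}
e^{-tH}\Psi=\lim_{j\to\infty}\big((e^{-tH_p/j}\otimes\one)\,e^{-tK/j}\big)^j\Psi,\qquad\Psi\in\cH.
\end{equation}
\end{prop}

\begin{proof}
The norms $\|v_q\|$ and $\|\omega^{-1/2}v_q\|$ are finite and independent of $q$. The Cauchy--Schwarz inequality and the commutation relations give
$$
\|a(g)\Phi\|\leq\|\omega^{-1/2}g\|\,\|H_f^{1/2}\Phi\|,\qquad
\|a^*(g)\Phi\|^2=\|a(g)\Phi\|^2+\|g\|^2\|\Phi\|^2 .
$$
So the interaction is infinitesimally $H_f$-bounded, uniformly in $q$, and the Kato--Rellich theorem gives the first assertion. The semigroup of a direct integral acts fibre by fibre (\cite{RS}, Theorem XIII.85). Finally, (\ref{eq:trotter}) is Trotter's formula, which holds for two selfadjoint operators bounded from below whose sum is selfadjoint on the intersection of their domains (\cite{RS}, Theorem VIII.31).
\end{proof}

\begin{lem}\label{lem:pos}
If $\varphi\geq0$, then $e^{-tH_p}\varphi\geq0$ for all $t\geq0$.
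\end{lem}

\begin{proof}
Let $\mathcal{E}$ be the form of $H_p$, set equal to $+\infty$ outside its domain. By the Beurling--Deny criterion (\cite{RS}, Theorem XIII.50), the lemma is equivalent to $\mathcal{E}(|\psi|)\leq\mathcal{E}(\psi)$ for all $\psi$. As $\mathcal{E}$ is lower semicontinuous on $L^2$, it suffices to take $\psi$ in the form core $C_0^\infty$. The functions $\psi_r=(|\psi|^2+r^2)^{1/2}-r\in C_0^\infty$ increase to $|\psi|$ as $r\downarrow0$, and $|\nabla\psi_r|\leq|\nabla\psi|$. Hence $\mathcal{E}(|\psi|)\leq\liminf\mathcal{E}(\psi_r)\leq\mathcal{E}(\psi)$.
\end{proof}

\subsection{Existence of a ground state}

Let $E_0=\inf\sigma(H)$. A ground state is an eigenvector of $H$ with eigenvalue $E_0$. The infrared condition reads
\begin{quote}
(IR) $\displaystyle\int_{\R^n}dk\,\frac{|\hat\rho_2(k)|^2}{\omega(k)^3}<+\infty$.
\end{quote}

\begin{thm}[\cite{Br}, Theorem 3.3]\label{thm:gdstate}
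If $n\geq3$ and conditions (C) and (IR) hold, then $H$ has a ground state.
\end{thm}

The absence of a ground state when (IR) fails and $\hat\rho_1(0)\neq0$ is a separate statement of \cite{Br} (Proposition 3.4), which we do not revisit.

\section{An invariant cone}\label{sec:cone}

\subsection{Definition and first properties}

Put
$$
h(k):=\|\rho_1\|_2\,\frac{|\hat\rho_2(k)|}{\sqrt{2\omega(k)^3}}+e^{-|k|}.
$$
The second term only serves to make $h$ strictly positive. Clearly $\omega h\in L^2(\R^n)$. Moreover $h\in L^2(\R^n)$, and this is the only use we make of (IR). We define
$$
B:=\big\{f\in\hh\ \big|\ f\text{ is real and }\|f(\cdot,k)\|_{L^2(\R^d)}\leq h(k)\text{ for a.e. }k\big\}.
$$
This set is convex, symmetric and contained in $\cD(\omega)$, and its elements satisfy $\|f\|\leq\|h\|$. By the choice of $h$,
\begin{equation}\label{eq:uq}
u_q:=-\frac{v_q}{\omega}\in B\qquad\text{for every }q\in\R^d.
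\end{equation}
Let $\cC_0\subset\cF$ be the closure of the set of finite sums $\sum_jc_j\ev(f_j)$ with $c_j\geq0$ and $f_j\in B$. Our cone is
$$
\cC:=\{\Psi\in\cH\mid\Psi(q)\in\cC_0\text{ for a.e. }q\}.
$$
It is convex, and it is closed because a convergent sequence in $\cH$ has a subsequence converging almost everywhere.

\begin{lem}\label{lem:angle}
Let $\delta:=e^{-\|h\|^2/2}$. Then $\|P\Psi\|\geq\delta\|\Psi\|$ for all $\Psi\in\cC$.
\end{lem}

\begin{proof}
If $\Phi=\sum_jc_j\ev(f_j)$ with $c_j\geq0$ and $f_j\in B$, then by (\ref{eq:norm})
$$
\delta\|\Phi\|\leq\delta\sum_jc_je^{\|f_j\|^2/2}\leq\sum_jc_j=\langle\Omega;\Phi\rangle.
$$
This extends to $\cC_0$ by continuity. Take $\Phi=\Psi(q)$, square, and integrate over $q$.
\end{proof}

\begin{lem}\label{lem:total}
The cone $\cC$ is total in $\cH$.
\end{lem}

\begin{proof}
It contains $\varphi\otimes\ev(f)$ for $\varphi\geq0$ and $f\in B$. So it suffices to show that a vector $\Phi\in\cF$ orthogonal to $\ev(B)$ is zero. For $f,g\in B$, the entire function $(z,w)\mapsto\langle\Phi;\ev(zf+wg)\rangle$ vanishes on $[-\frac12,\frac12]^2$, hence on $\C^2$. The vectors $zf+wg$ are dense in $\hh$. Indeed, since $h>0$, any real $u\in\hh$ is the limit as $j\to\infty$ of its restrictions to $\{k\mid\|u(\cdot,k)\|_{L^2}\leq jh(k)\}$, which belong to $jB$. Thus $\Phi$ is orthogonal to all exponential vectors, and $\Phi=0$.
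\end{proof}

\subsection{Invariance}

\begin{prop}\label{prop:inv}
For all $t\geq0$, $e^{-tH}\cC\subset\cC$.
\end{prop}

\begin{proof}
As $\cC$ is closed, by (\ref{eq:trotter}) it is enough to prove that $e^{-tK}$ and $e^{-tH_p}\otimes\one$ preserve $\cC$.

\emph{The field.} Fix $q\in\R^d$ and $f\in B$, and set
\begin{equation}\label{eq:flow}
f_t:=e^{-t\omega}f+(1-e^{-t\omega})u_q,\qquad
\lambda_t:=\exp\Big(-\int_0^tds\,\langle v_q;f_s\rangle\Big).
\end{equation}
For each $k$, $f_t(\cdot,k)$ is a convex combination of $f(\cdot,k)$ and $u_q(\cdot,k)$. Hence $f_t\in B$, by (\ref{eq:uq}). Also $\lambda_t>0$, because $v_q$ and $f_s$ are real. Since $f,u_q\in\cD(\omega)$, the curve $f_t$ is $C^1$ in $\hh$, with $\dot f_t=-\omega f_t-v_q$. So $\Phi_t:=\lambda_t\ev(f_t)\in\cD(H_f)$ is $C^1$, and (\ref{eq:action}) gives
$$
\dot\Phi_t=-\big(\langle v_q;f_t\rangle+a^*(\omega f_t)+a^*(v_q)\big)\Phi_t=-K_q\Phi_t.
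$$
Therefore $s\mapsto e^{-(t-s)K_q}\Phi_s$ is constant on $[0,t]$, that is,
$$
e^{-tK_q}\ev(f)=\lambda_t\,\ev(f_t)\in\cC_0.
$$
By linearity and continuity, $e^{-tK_q}\cC_0\subset\cC_0$ for every $q$. Thus $e^{-tK}\cC\subset\cC$.

\emph{The particle.} Every $\Psi\in\cC$ is a limit in $\cH$ of simple functions with values in $\cC_0$. (Take a dense sequence in $\cC_0$ starting with $0$, replace $\Psi(q)$ by the nearest of its first $j$ terms, and use dominated convergence.) Such a function is a finite sum $\sum_i\varphi_i\otimes\Phi_i$ with $0\leq\varphi_i\in L^2(\R^d)$ and $\Phi_i\in\cC_0$. Its image $\sum_i(e^{-tH_p}\varphi_i)\otimes\Phi_i$ lies in $\cC$ by Lemma \ref{lem:pos}. Passing to the limit, $(e^{-tH_p}\otimes\one)\Psi\in\cC$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

For $\eta\geq0$, let $\Pi_\eta$ be the spectral projection of $H$ on $[E_0,E_0+\eta]$. We must show that $\Pi_0\neq0$.

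Fix $\eta>0$. Since $\Pi_{\eta/2}\neq0$ and $\cC$ is total, there is $\Psi\in\cC$ with $\Pi_{\eta/2}\Psi\neq0$. The vector $\Psi_t:=e^{-t(H-E_0)}\Psi$ belongs to $\cC$ by Proposition \ref{prop:inv}, and the spectral theorem gives
$$
\|\Psi_t\|\geq e^{-t\eta/2}\|\Pi_{\eta/2}\Psi\|,\qquad
\|(\one-\Pi_\eta)\Psi_t\|\leq e^{-t\eta}\|\Psi\|.
$$
By Lemma \ref{lem:angle},
$$
\delta\leq\frac{\|P\Psi_t\|}{\|\Psi_t\|}\leq\|P\Pi_\eta\|+e^{-t\eta/2}\frac{\|\Psi\|}{\|\Pi_{\eta/2}\Psi\|}.
$$
Letting $t\to\infty$, we obtain
\begin{equation}\label{eq:lower}
\|\Pi_\eta P\|=\|P\Pi_\eta\|\geq\delta\qquad\text{for all }\eta>0.
\end{equation}

Now $P(H_0+i)^{-1}=(H_p+i)^{-1}\otimes|\Omega\rangle\langle\Omega|$ is compact, and $(H_0+i)\Pi_1$ is bounded because $\cD(H)=\cD(H_0)$. Their product $P\Pi_1$ is therefore compact, and so is its adjoint $\Pi_1P$. As $\eta\downarrow0$, $\Pi_\eta$ converges strongly to $\Pi_0$, so $\Pi_\eta P=\Pi_\eta(\Pi_1P)$ converges to $\Pi_0P$ in norm. By (\ref{eq:lower}), $\|\Pi_0P\|\geq\delta>0$. This proves Theorem \ref{thm:gdstate}.\hfill$\Box$

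\begin{rem}
(i) The smoothness, support and symmetry of $\rho_1$ and $\rho_2$ play no role. We only used that $\rho_1\in L^2$ and $\hat\rho_2$ are real and that $(\omega^{-1/2}+\omega^{-3/2})\hat\rho_2\in L^2$. A complex $\hat\rho_2$ is covered as well, since conjugation by the unitary $\Gamma(e^{-i\arg\hat\rho_2})$ replaces it by $|\hat\rho_2|$.

(ii) We did use that the coupling is a real function of $q$ and that $e^{-tH_p}$ preserves positivity. The argument therefore does not cover the general operator-valued couplings of \cite{G}.
\end{rem}

\section{A classical interpretation of the cone}\label{sec:classical}

For a particle held at $q$, the classical energy of a real field amplitude $f$ is $\langle f;\omega f\rangle+2\langle v_q;f\rangle$. Its minimizer is $u_q$, and the curve $f_t$ in (\ref{eq:flow}) is the steepest descent towards $u_q$. It is observed in Sect.~6 of \cite{Br}, for the Nelson model, that the infrared condition amounts to the classical equilibrium belonging to the one-boson space. The proof above uses the condition in exactly this form. Whatever the sequence of positions taken by the particle, the amplitude relaxes towards one equilibrium after another and never leaves the bounded set $B$. The mean boson number $\|f\|^2$ of each coherent state in the superposition thus stays below $\|h\|^2$, which keeps the weight of the vacuum bounded from below.

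\begin{thebibliography}{BHLMS}

\bibitem[BFS]{BFS} V. Bach, J. Fr\"ohlich, I. M. Sigal, \emph{Quantum electrodynamics of confined nonrelativistic particles}, Adv. Math. \textbf{137} (1998), 299--395.

\bibitem[BHLMS]{BHLMS} V. Betz, F. Hiroshima, J. L\H{o}rinczi, R. A. Minlos, H. Spohn, \emph{Ground state properties of the Nelson Hamiltonian: a Gibbs measure-based approach}, Rev. Math. Phys. \textbf{14} (2002), 173--198.

\bibitem[Br]{Br} L. Bruneau, \emph{The ground state problem for a quantum Hamiltonian model describing friction}, arXiv:math-ph/0306011 (2003).

\bibitem[BDB]{BDB} L. Bruneau, S. De Bi\`evre, \emph{A Hamiltonian model for linear friction in a homogeneous medium}, Commun. Math. Phys. \textbf{229} (2002), 511--542.

\bibitem[D]{D} J. Derezi\'nski, \emph{Van Hove Hamiltonians -- exactly solvable models of the infrared and ultraviolet problem}, Ann. Henri Poincar\'e \textbf{4} (2003), 713--738.

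\bibitem[FH]{FH} D. M. Fr\"ohlich, B. Hinrichs, \emph{A Feynman--Kac formula for the subcritical ultraviolet-renormalized spin boson model}, arXiv:2605.11725 (2026).

\bibitem[G]{G} C. G\'erard, \emph{On the existence of ground states for massless Pauli--Fierz Hamiltonians}, Ann. Henri Poincar\'e \textbf{1} (2000), 443--459.

\bibitem[GLL]{GLL} M. Griesemer, E. H. Lieb, M. Loss, \emph{Ground states in non-relativistic quantum electrodynamics}, Invent. Math. \textbf{145} (2001), 557--595.

\bibitem[Gr]{Gr} L. Gross, \emph{Existence and uniqueness of physical ground states}, J. Funct. Anal. \textbf{10} (1972), 52--109.

\bibitem[HP]{HP} B. Hinrichs, S. Polzer, \emph{Wiener-type theorems for the Laplace transform. With applications to ground state problems}, arXiv:2511.02867 (2025).

\bibitem[HM]{HM} F. Hiroshima, O. Matte, \emph{Ground states and associated path measures in the renormalized Nelson model}, arXiv:1903.12024 (2019).

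\bibitem[LHB]{LHB} J. L\H{o}rinczi, F. Hiroshima, V. Betz, \emph{Feynman--Kac-Type Theorems and Gibbs Measures on Path Space}, de Gruyter, 2011.

\bibitem[M]{M} T. Miyao, \emph{On the semigroup generated by the renormalized Nelson Hamiltonian}, arXiv:1803.08659 (2018).

\bibitem[P]{P} K. R. Parthasarathy, \emph{An Introduction to Quantum Stochastic Calculus}, Birkh\"auser, 1992.

\bibitem[RS]{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. I, II and IV, Academic Press, 1972--1978.

\bibitem[Sp]{Sp} H. Spohn, \emph{Ground state of a quantum particle coupled to a scalar Bose field}, Lett. Math. Phys. \textbf{44} (1998), 9--16.

\end{thebibliography}

\end{document}
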